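\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{Tight resource requirements for connected quantum sub-networks of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum sub-networks joined by entanglement backbones must spend resources on purification and multiplexing so that their users meet the fidelity and probability thresholds of a task. Optimality equations for this problem are known for two sub-networks with identically provisioned edges. We first solve that uniform problem for any number of sub-networks with a common backbone quality. We then allow the routes and the parameters of every edge to be chosen freely, and determine the minimum costs up to constant factors for every topology. The purification cost is given by a convex functional of the graph distances, and the multiplexing cost by a sum of packing numbers. One design, computable in polynomial time, meets all thresholds and is within a constant factor of both minima. For the purification cost this factor cannot be brought arbitrarily close to one unless $\mathrm{P}=\mathrm{NP}$. The formula reveals a transition at network dimension $3/2$. Above it the optimal cost per user stays bounded as the sub-networks grow, whereas under uniform provisioning it grows at least as the square root of their radius.
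\end{abstract}
\begin{IEEEkeywords}
quantum sub-networks, entanglement swapping, resource optimization, approximation algorithms.
\end{IEEEkeywords}

\section{Introduction}

A quantum internet \cite{wehner} has to deliver entanglement that is good enough, and frequent enough, for the quantum information processing (QIP) tasks of its users. Each entanglement swap lowers both the fidelity and the success probability of a connection. Purification and multiplexing on the edges compensate for this, and their total cost limits how far a network can grow.

Shekhar, Mondal and Santra \cite{sms} posed this cost minimization for regional sub-networks connected through gateways. They assigned one average fidelity and one average probability to each sub-network, derived the Karush--Kuhn--Tucker equations for two sub-networks, and wrote down the Lagrangian for more than two. Under such uniform provisioning, the user farthest from the gateway dictates the quality of every edge. The least cost at which the thresholds can be met was therefore left open.

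Edge-dependent parameters have been studied for related objectives. Utility maximization on fixed routes is treated in \cite{vardoyan,karwehner}. When routes are also chosen, Kar and Mukhopadhyay \cite{karmuk} give a mixed-integer convex program and rounding heuristics, and Bacciottini \emph{et al.} \cite{bacciottini} give an approximation scheme for a single pair of users. Kumar \emph{et al.} \cite{kumar} divide a fidelity budget optimally along a chain and heuristically among paths that share edges. The approximation schemes of \cite{zhang} handle many pairs, but allocate rates to paths. To our knowledge, no earlier work gives a formula for the optimum, or a polynomial-time constant-factor guarantee, when routes and shared edge fidelities are chosen together for all users.

\emph{Our contribution}:- We keep the protocol, the thresholds and the per-edge costs of \cite{sms}. Theorem~\ref{thm:uniform} solves the uniform problem for any number of sub-networks. Our main result, Theorem~\ref{thm:main}, removes the restriction to uniform edges and shortest paths. It shows that the least purification cost is, up to absolute constants,
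\begin{align}
 \sum_i \Gamma_i^{3/2}\big/\sqrt{b_i},
\end{align}
where $b_i$ is the fidelity margin that the backbone leaves to sub-network $i$ and $\Gamma_i$ is the value of a convex program on its graph. The theorem gives a corresponding formula for multiplexing, and a single efficiently computable design that attains both. It follows that uniform provisioning exceeds the optimum by an unbounded factor, of order $n^{1/4}$ on a square lattice with $n$ users. Theorem~\ref{thm:hard} shows that some constant factor is unavoidable for efficient algorithms.

The functional $\Gamma$ is a rooted form of the majorizing-measure functional of Fernique and Talagrand, which bounds suprema of random processes \cite{talagrand,bednorz06}. From that theory we borrow radii defined by mass \cite{bednorz06}, balanced measures \cite{bednorz12}, and the idea of rounding a convex program to a tree \cite{borst}. We also use greedy ball selection from facility location \cite{mettu} and layered trees from buy-at-bulk network design \cite{guha}. What is new is that $\Gamma$ bounds the provisioning cost from both sides on every graph, and that the same tree serves for multiplexing.

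Sec.~\ref{sec:background} recalls the network model. Subsecs.~\ref{sec:constraints} and~\ref{sec:costs} set up the constraints and costs, and Subsec.~\ref{sec:uniform} solves the uniform problem. The main result is stated in Subsec.~\ref{sec:main} and proved in Subsecs.~\ref{sec:lower} and~\ref{sec:upper}. Sec.~\ref{sec:results} derives the scaling transition and the hardness result, and Sec.~\ref{sec:discussion} discusses limitations.

\section{Background: Sub-networks, Backbones, Edge statistics and Swapping}
\label{sec:background}

\subsection{Sub-networks and backbones}

There are $N\ge2$ disjoint sub-networks. Sub-network $i$ is a connected graph with edge set $E_i$, a gateway $g_i$, and a set $V_i$ of $n_i\ge1$ other nodes, which we call users. Its radius $l_i$ is the largest hop distance from a user to $g_i$. Gateways $g_i$ and $g_j$ share a backbone link of fidelity $F^*_{ij}$ and probability $\eta^*_{ij}$.

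When working inside one sub-network we drop the index $i$. We write $d(\cdot,\cdot)$ for hop distance, $d(t)=d(t,g)$, and $B(t,k)=\{v:d(t,v)\le k\}$.

\subsection{Edge statistics and swapping}

In the statistical model of \cite{mondal,sms}, each edge produces an isotropic two-qubit state. Its fidelity and success probability are random and independent across edges. We denote their means by $F_e$ and $\eta_e$ and let these depend on the edge $e$. As in \cite{sms}, thresholds are imposed on mean values.

Swapping multiplies the probabilities along a path, and it also multiplies the Werner parameters $w(F)=(4F-1)/3$. Hence the \emph{noise} and the \emph{loss},
\begin{align}
 x_e=-\ln w(F_e),\qquad y_e=-\ln\eta_e,
\end{align}
add along paths. This change of variables is standard \cite{vardoyan,bacciottini}.

\section{Resource costs for connected quantum sub-networks}

\subsection{Constraints on inter-network connections}
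\label{sec:constraints}

A QIP task has thresholds $F_{Th}\ge1/2$ and $\eta_{Th}>0$, which we assume every backbone link strictly exceeds. Define the margins
\begin{align}
 b_{ij}=\ln\frac{w(F^*_{ij})}{w(F_{Th})},\qquad
 s_{ij}=\ln\frac{\eta^*_{ij}}{\eta_{Th}},
\end{align}
and put $b_i=\min_{j\ne i}b_{ij}$ and $s_i=\min_{j\ne i}s_{ij}$. Then $b_i\le\ln3$ and $e^{-s_i}\ge\eta_{Th}$.

A \emph{design} selects the edges to be operated and gives each of them values $x_e,y_e>0$. It is \emph{feasible} if any two users $t\in V_i$ and $t'\in V_j$, $i\neq j$, have paths $\pi,\pi'$ of operated edges to their gateways with
\begin{align}
 \sum_{e\in\pi\cup\pi'}x_e\le b_{ij},\qquad
 \sum_{e\in\pi\cup\pi'}y_e\le s_{ij}.
 \label{eq:feasible}
\end{align}
The same paths must satisfy both inequalities.

\subsection{Resource cost functions}
\label{sec:costs}

Following \cite{sms}, an operated edge has purification cost $(1-F_e)^{-1/2}$. Its multiplexing cost is the number of attempts, $\ln(1-\eta_e)/\ln(1-\eta_i^{bare})$, treated as a real number. Here $\eta_i^{bare}$ is the single-attempt probability in sub-network $i$. With $m_i=-1/\ln(1-\eta_i^{bare})$, the totals over operated edges are
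\begin{align}
 C_F=\sum_i\sum_{e}\varphi(x_e),\qquad
 C_\eta=\sum_i m_i\sum_{e}\psi(y_e),
\end{align}
where
\begin{align}
 \varphi(x)=\left[\tfrac34(1-e^{-x})\right]^{-1/2},\quad
 \psi(y)=-\ln(1-e^{-y}).\nonumber
\end{align}
Let $C_F^{\rm opt}$ and $C_\eta^{\rm opt}$ be their separate infima over feasible designs.

Since $\psi'(y)=-1/(e^y-1)$ and $\varphi=(2/\sqrt3)e^{\psi/2}$, both functions are strictly decreasing and strictly convex. The ratio $x/(1-e^{-x})$ increases from $1$, which gives
\begin{align}
 \varphi(x)&\ge(2/\sqrt3)\,x^{-1/2} &&(x>0),\label{eq:philow}\\
 \varphi(x)&\le1.32\,x^{-1/2} &&(x\le\tfrac12\ln3),\label{eq:phiup}\\
 \psi(y/c)&\le\psi(y)+\ln c &&(c\ge1).\label{eq:psiup}
\end{align}

\subsection{Optimization with uniform edge parameters}
\label{sec:uniform}

In the problem of \cite{sms}, all edges are operated, the edges of a sub-network share one value of $x$, and all backbone links have the same margin $b$. Let $R_i$ be the noise of a path of $l_i$ edges. The problem becomes
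\begin{align}
 \min\sum_i f_i(R_i)\quad\text{subject to } R_i+R_j\le b\quad(i\ne j),
 \label{eq:uniform}
\end{align}
with $f_i(R)=|E_i|\varphi(R/l_i)$. The multiplexing problem has the same form, with $f_i(R)=m_i|E_i|\psi(R/l_i)$ and the loss margin in place of $b$. Write $p_i=-f_i'$, and number the sub-networks so that $p_1(b/2)$ is largest.

\begin{theorem}\label{thm:uniform}
Problem (\ref{eq:uniform}) has a unique minimizer. If $p_1(b/2)\le\sum_{j>1}p_j(b/2)$, then $R_i=b/2$ for all $i$. Otherwise $R_1=R$ and $R_j=b-R$ for all $j>1$, where $R$ is the unique root in $(b/2,b)$ of
\begin{align}
 p_1(R)=\sum_{j>1}p_j(b-R).
 \label{eq:root}
\end{align}
\end{theorem}
\begin{proof}
At most one coordinate of a feasible point exceeds $b/2$. Each $f_i$ is strictly decreasing, so it suffices to consider the $N$ segments on which $R_i=R\in[b/2,b)$ and all other coordinates equal $b-R$. These segments start at the same point. On segment $i$ the cost is strictly convex, diverges as $R\to b$, and has initial slope $\sum_{j\ne i}p_j(b/2)-p_i(b/2)$. This slope can be negative only for $i=1$. In that case the minimum is the stationary point (\ref{eq:root}), and otherwise it is the common starting point.
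\end{proof}

In terms of the edge parameters, $p_i$ equals
\begin{align}
 \frac{|E_i|(4F_i-1)}{8\,l_i(1-F_i)^{3/2}}
 \qquad\text{or}\qquad
 \frac{m_i|E_i|\,\eta_i}{l_i(1-\eta_i)}
\end{align}
for the two costs. For $N=2$ and $m_1=m_2$, Eq.~(\ref{eq:root}) gives the stationarity conditions of \cite{sms}.

\subsection{Optimization over routes and edge parameters}
\label{sec:main}

Two graph quantities govern the unrestricted problem. For a probability distribution $\mu$ on the users of a sub-network, let
\begin{align}
 h_t(\mu)&=\sum_{k=0}^{d(t)-1}\mu\big(B(t,k)\big)^{-2/3},\nonumber\\
 \Gamma&=\min_\mu\max_{t\in V}h_t(\mu).
 \label{eq:gamma}
\end{align}
A ball of large mass contributes little to $h_t$. This reflects the fact that the users in it can share one expensive path. Next, let $P(k)$ be the largest number of users that lie at distance at least $k$ from each other and from $g$, and let
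\begin{align}
 \Lambda=\sum_{k\ge1}P(k).
\end{align}
Note that $\Lambda\ge P(1)=n$.

\begin{theorem}\label{thm:main}
For any number of sub-networks with any topologies, every feasible design satisfies
\begin{align}
 C_F&\ge\frac1{13}\sum_i\Gamma_i^{3/2}\big/\sqrt{b_i},\label{eq:Flow}\\
 C_\eta&\ge\sum_i m_i\max\{n_i\psi(s_i),\ \eta_{Th}\Lambda_i/5\}.\label{eq:Elow}
\end{align}
A deterministic polynomial-time algorithm finds a feasible design, consisting of one spanning tree per sub-network, with both
\begin{align}
 C_F&\le150\sum_i\Gamma_i^{3/2}\big/\sqrt{b_i},\label{eq:Fup}\\
 C_\eta&\le\sum_i m_i\big[n_i\psi(s_i)+341\Lambda_i\big].\label{eq:Eup}
\end{align}
This design also meets the thresholds for every pair of users in the same sub-network.
\end{theorem}

The design is thus within an absolute constant factor of $C_F^{\rm opt}$, and within a factor depending only on $\eta_{Th}$ of $C_\eta^{\rm opt}$.

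\subsection{Lower bounds on the resource costs}
\label{sec:lower}

We work in one sub-network. The first step is to find a distribution whose \emph{average} value of $h_t$ is at least $\Gamma$. Such balanced measures appear in \cite{bednorz12}, and we include a proof for our setting.

\begin{lemma}\label{lem:balanced}
Some strictly positive distribution $\mu$ satisfies $\sum_t\mu(t)h_t(\mu)\ge\Gamma$.
\end{lemma}
\begin{proof}
The function $1/h_t$ is continuous on the simplex of distributions and vanishes exactly when $\mu(t)=0$. Let $K_t$ be the closed set on which $1/h_t=\max_v1/h_v$. This maximum is attained in the support of $\mu$, so the face spanned by any $I\subseteq V$ is covered by the sets $K_t$, $t\in I$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{kkm} states that closed sets with this property have a common point. At that point all $h_t$ are finite and equal, and their common value is at least $\Gamma$.
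\end{proof}

\begin{lemma}\label{lem:Flow}
If every user has a path of noise at most $R$ to $g$, then $\sum_ex_e^{-1/2}\ge(\Gamma/6)^{3/2}/\sqrt R$.
\end{lemma}
\begin{proof}
Keep only a tree of least-noise paths to $g$, and take $\mu$ from Lemma~\ref{lem:balanced}. For a user $v$, let $x_v$ be the noise of the edge to its parent and $M_v$ the mass of its subtree. Averaging the path constraints with weights $\mu$ gives $\sum_vM_vx_v\le R$. By H\"older's inequality,
\begin{align}
 \sum_vM_v^{1/3}\le R^{1/3}\Big(\sum_vx_v^{-1/2}\Big)^{2/3}.
 \label{eq:holder}
\end{align}

Let $M_v(a)$ be the mass of $v$ and its descendants at most $a$ generations below it, with $M_v(-1)=0$. Take a user $t$ and $k<d(t)$, and put $a=\lfloor k/2\rfloor$. The $a$-th ancestor $v$ of $t$ is a user. Every node counted in $M_v(a)$ is within $2a\le k$ hops of $t$, so $\mu(B(t,k))\ge M_v(a)$. Each $a$ arises from at most two values of $k$. The users whose $a$-th ancestor is $v$ have mass $M_v(a)-M_v(a-1)$. Therefore
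\begin{align}
 \Gamma&\le\sum_t\mu(t)h_t(\mu)
 \le2\sum_v\sum_{a\ge0}\frac{M_v(a)-M_v(a-1)}{M_v(a)^{2/3}}\nonumber\\
 &\le2\sum_v\int_0^{M_v}z^{-2/3}\,dz=6\sum_vM_v^{1/3}.
\end{align}
Combining this with (\ref{eq:holder}) proves the claim.
\end{proof}

\begin{lemma}\label{lem:Elow}
If every user has a path of loss at most $S$ to $g$, then $\sum_e\psi(y_e)\ge\max\{n\psi(S),\,e^{-S}\Lambda/5\}$.
\end{lemma}
\begin{proof}
Keep only a tree of least-loss paths. It has $n$ edges, each with $y_e\le S$, which gives the first bound.

For real $z\ge1$ put $k=\lfloor4z\rfloor+2$, and choose $P(k)$ users as in the definition of $P$. Consider the first $\lfloor k/2\rfloor>2z$ edges of each of their paths. These segments are edge-disjoint, because a shared edge would put two of the users within $2\lfloor k/2\rfloor-1<k$ hops. Fewer than $z$ edges of a segment have $y_e>S/z$. Hence at least $zP(k)$ edges have $y_e\le S/z$, and
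\begin{align}
 \sum_e\ln\frac S{y_e}
 =\int_1^\infty\#\Big\{e:y_e\le\frac Sz\Big\}\frac{dz}z
 \ge\frac14\sum_{k\ge6}P(k).\nonumber
\end{align}
We have $\psi(S)\ge e^{-S}$, and $-\psi'(y)\ge e^{-S}/y$ for $y\le S$. Thus $\psi(y_e)\ge e^{-S}[1+\ln(S/y_e)]$. Summing over the edges and using $5n\ge\sum_{k\le5}P(k)$ gives the second bound.
\end{proof}

By (\ref{eq:feasible}), a feasible design satisfies the hypotheses of these lemmas in sub-network $i$ with $R=b_i$ and $S=s_i$. Eq.~(\ref{eq:philow}) and $(2/\sqrt3)6^{-3/2}>1/13$ give (\ref{eq:Flow}), and $e^{-s_i}\ge\eta_{Th}$ gives (\ref{eq:Elow}).

\subsection{A design that attains both bounds}
\label{sec:upper}

Fix a distribution $\mu$ with $H=\max_th_t(\mu)<\infty$. Give each user the weight $\lambda(t)=1+2n\mu(t)$, so that the total weight is $3n$. For $j\ge0$, let $r_j(t)$ be the number of $k\in\{0,\dots,d(t)-1\}$ with $\lambda(B(t,k))<8^j$. Equivalently, $r_j(t)$ is the least radius at which the ball around $t$ has weight at least $8^j$ or reaches $g$. Since $\lambda\ge1$,
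\begin{align}
 r_0(t)=0,\qquad r_j(t)<8^j.
 \label{eq:rsmall}
\end{align}
For any $z\ge1$, the sum of $4^{-j}$ over all $j\ge0$ with $8^{j+1}>z$ is at most $\frac{16}3z^{-2/3}$. Applying this to each $z=\lambda(B(t,k))$ gives
\begin{align}
 \sum_{j\ge0}4^{-j}r_{j+1}(t)\le A:=\tfrac{16}3(2n)^{-2/3}H.
 \label{eq:A}
\end{align}

We grow trees $T_J\subseteq\dots\subseteq T_0$, where $J$ is the least integer with $8^J>3n$ and $T_J=\{g\}$. For $j=J-1,\dots,0$, do the following.
\begin{enumerate}
\item Start with $U_j=\emptyset$ and scan the users in non-decreasing order of $r_j$. Add $u$ to $U_j$ if $d(u,T_{j+1}\cup U_j)>2r_j(u)$.
\item Fix a breadth-first forest rooted at the nodes of $T_{j+1}$. Form $T_j$ by adding to $T_{j+1}$ the forest path from each $u\in U_j$. This path has length $\ell_u=d(u,T_{j+1})$.
\end{enumerate}
The edges added in this round have \emph{level} $j$, and $\nu_j$ denotes their number. By step 1, and because $r_J(t)=d(t)$,
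\begin{align}
 d(t,T_j)\le2r_j(t)\qquad(t\in V,\ 0\le j\le J).
 \label{eq:cover}
\end{align}
In particular $T_0$ is a spanning tree. Each user is routed along it.

The scanning order ensures that distinct $u,u'\in U_j$ satisfy
\begin{align}
 d(u,u')>2\max\{r_j(u),r_j(u')\}.
 \label{eq:sep}
\end{align}
Also $d(u)\ge\ell_u>2r_j(u)$. So the balls $B_u=B(u,r_j(u))$, $u\in U_j$, are disjoint, avoid $g$, and have weight at least $8^j$. It follows that $|U_j|\le3n/8^j$.

\begin{lemma}\label{lem:Fup}
Give each edge of level $j$ the noise $x_e=4^{-j}R/(3A)$. Then every route has noise at most $R$, and $\sum_ex_e^{-1/2}\le80H^{3/2}/\sqrt R$.
\end{lemma}
\begin{proof}
Let $t_j$ be the first node of $T_j$ on the route of $t$. The route has $\delta_j=d(t_j,T_{j+1})$ edges of level $j$. The triangle inequality and (\ref{eq:cover}) give
\begin{align}
 \delta_j\le\sum_{j'<j}\delta_{j'}+2r_{j+1}(t).\nonumber
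\end{align}
Put $X=\sum_j4^{-j}\delta_j$. Multiplying by $4^{-j}$, summing and using (\ref{eq:A}) yields $X\le X/3+2A$. Hence $X\le3A$, and the noise is at most $R$.

For the cost, let $u\in U_j$ and $v\in B_u$. We claim that $r_j(u)\le2r_j(v)$. This is clear if $r_j(v)\ge r_j(u)$. Otherwise $v$ was scanned before $u$, so it was within $2r_j(v)$ of $T_{j+1}\cup U_j$ when $u$ was examined. Since $u$ was added, $2r_j(u)<r_j(u)+2r_j(v)$, which proves the claim. Consequently
\begin{align}
 \ell_u\le d(u,v)+d(v,T_{j+1})\le2r_j(v)+2r_{j+1}(v).\nonumber
\end{align}
Multiply by $\lambda(v)$ and sum over the disjoint balls $B_u$ to obtain
\begin{align}
 8^j\nu_j\le8^j\sum_{u\in U_j}\ell_u
 \le2\sum_{v\in V}\lambda(v)\big[r_j(v)+r_{j+1}(v)\big].\nonumber
\end{align}
By (\ref{eq:A}) and $r_0=0$, this gives $\sum_j2^j\nu_j\le6n(A/4+A)=\frac{15}2nA$. Therefore
\begin{align}
 \sum_ex_e^{-1/2}\le\sqrt{\frac{3A}R}\cdot\frac{15}2nA
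 =\frac{80H^{3/2}}{\sqrt R},\nonumber
\end{align}
as required.
\end{proof}

\begin{lemma}\label{lem:Eup}
Give each edge of level $j$ the loss $y_e=16^{-j}S/32$. Then every route has loss at most $S$, and $\sum_e\psi(y_e)\le n\psi(S)+340\Lambda$.
\end{lemma}
\begin{proof}
Eqs.~(\ref{eq:cover}) and (\ref{eq:rsmall}), applied at $t_j$, give $\delta_j\le2\cdot8^{j+1}$. So a route has loss at most $S\sum_j2^{-j-1}\le S$. By (\ref{eq:psiup}),
\begin{align}
 \sum_e\psi(y_e)\le n\psi(S)+n\ln32+2\sum_{j\ge1}\nu_j\ln4^j.
 \label{eq:psisum}
\end{align}
We bound the last sum by finding well-separated nodes on the added paths.

First we thin out $U_j$. Repeatedly keep a remaining $u$ with the largest $\ell_u$, and remove the group of all remaining $u'$ with $d(u,u')\le\ell_u/3$, including $u$. For $u'\ne u$ in this group, (\ref{eq:sep}) gives $r_j(u')<\ell_u/6$. Also $r_j(u)<\ell_u/2$. So all balls of the group lie at distance less than $\ell_u/2\le r_{j+1}(u)$ from $u$. Their total weight is then less than $8^{j+1}$, and the group has at most seven members. Writing $U_j'$ for the kept nodes and $z_u=\ell_u/6$, we have
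\begin{align}
 \nu_j\le42\sum_{u\in U'_j}z_u.
 \label{eq:thin}
\end{align}
Distinct $u,u'\in U'_j$ satisfy $d(u,u')>z_u+z_{u'}$.

Fix $k\ge1$. On the path of each $u\in U_j'$, mark the $\lfloor z_u/k\rfloor$ nodes at distances $0,k,\dots,(\lfloor z_u/k\rfloor-1)k$ from $u$. Marks on one path are at least $k$ apart, since it is a shortest path. Marks on different paths of the same level are more than $2k$ apart. Every mark of level $j$ is at distance at least $k$ from $T_{j+1}$, which contains $g$ and all marks of higher levels. Hence there are at most $P(k)$ marks in all. Summing over $k$,
\begin{align}
 \Lambda\ge\sum_{j\ge1}\sum_{u\in U'_j}\sum_{k\ge1}\Big\lfloor\frac{z_u}k\Big\rfloor
 \ge\sum_{j\ge1}\sum_{u\in U'_j}(z_u\ln z_u-z_u).\nonumber
\end{align}
The last step uses $\sum_{k\le z}(z/k-1)\ge z\ln z-z$ for $z\ge1$, and is trivial for $z<1$.

The inequality $\ln(4^j/z)\le4^j/z-1$ gives $z\ln4^j\le z\ln z-z+4^j$. Together with (\ref{eq:thin}) and $|U_j|\le3n/8^j$, this yields
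\begin{align}
 \sum_{j\ge1}\nu_j\ln4^j\le42\Big(\Lambda+\sum_{j\ge1}4^j|U_j|\Big)\le42(\Lambda+3n).\nonumber
\end{align}
Substituting into (\ref{eq:psisum}) and using $n\le\Lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds were shown in Subsec.~\ref{sec:lower}. The function $\max_th_t$ is convex, and $1\le\Gamma\le n^{5/3}$, where the upper bound comes from the uniform distribution. The $k=0$ terms then force $\mu(t)\ge n^{-5/2}$ at a minimizer. On that part of the simplex the subgradients are polynomially bounded. The projected subgradient method therefore finds a $\mu$ with $H\le1.001\,\Gamma$ in polynomial time. Building the tree takes $O(\log n)$ rounds of shortest-path computations.

Apply Lemmas~\ref{lem:Fup} and~\ref{lem:Eup} in sub-network $i$ with $R=b_i/2$ and $S=s_i/2$. They use the same routes. The design is feasible because $b_i,b_j\le b_{ij}$ and $s_i,s_j\le s_{ij}$. Eq.~(\ref{eq:Fup}) follows from (\ref{eq:phiup}) and $1.32\cdot80\sqrt2\cdot1.001^{3/2}<150$. Eq.~(\ref{eq:Eup}) follows from $\psi(s_i/2)\le\psi(s_i)+\ln2$. Finally, the tree path between two users of sub-network $i$ has noise at most $b_i\le-\ln w(F_{Th})$ and loss at most $s_i\le-\ln\eta_{Th}$.
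\end{proof}

\section{Analytical results: Scaling transition and hardness of optimal provisioning}
\label{sec:results}

\subsection{Transition in the cost per user}

We say that a family of sub-networks has \emph{dimension} $D\ge1$ if there are constants $c_1,c_2>0$ such that
\begin{align}
 c_1(k+1)^D\le|B(v,k)|\le c_2(k+1)^D
 \label{eq:dim}
\end{align}
for all nodes $v$ and all $0\le k\le l$. We write $\asymp$ for equality up to factors that depend only on $c_1$, $c_2$ and $D$.

\begin{corollary}\label{cor:dim}
For sub-networks of dimension $D$ and radius $l\ge2$,
\begin{align}
 \frac{\Gamma^{3/2}}n\asymp
 \begin{cases}
 l^{3/2-D}, & D<3/2,\\
 (\ln l)^{3/2}, & D=3/2,\\
 1, & D>3/2.
 \end{cases}
\end{align}
Moreover, $\Lambda\asymp n$ whenever $D>1$.
\end{corollary}
\begin{proof}
The uniform distribution gives $\Gamma\le(n/c_1)^{2/3}\sum_{k=1}^lk^{-2D/3}$. For the converse, take any $\mu$ and let $W_k=\{t:d(t)>k\}$ for $k<l$. Since $\sum_t\mu(B(t,k))\le c_2(k+1)^D$, Jensen's inequality gives
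\begin{align}
 \sum_{t\in W_k}\mu(B(t,k))^{-2/3}\ge\frac{|W_k|^{5/3}}{[c_2(k+1)^D]^{2/3}}.\nonumber
\end{align}
By (\ref{eq:dim}) at $g$, we have $|W_k|\ge n/2$ when $k=0$ or $k+1\le(c_1/2c_2)^{1/D}l$. Sum over these $k$ and divide by $n$ to bound the mean of $h_t$ from below. The terms $k^{-2D/3}$ decrease, so this range carries a constant fraction of their sum. Thus $\Gamma\asymp n^{2/3}\sum_{k=1}^lk^{-2D/3}$, which gives the three cases.

The users counted by $P(k)$ have disjoint balls of radius $\lfloor(k-1)/2\rfloor$. Hence $P(k)=O(nk^{-D})$, which is summable for $D>1$.
\end{proof}

For comparison, uniform provisioning forces $x\le b/l$ and $y\le s/l$ on every edge. The two costs of a sub-network are then at least $|E|\sqrt{l/b}$ and $m|E|\ln(l/s)$. For $D>3/2$ and fixed thresholds and margins, Theorem~\ref{thm:main} improves on these by factors of order $\sqrt l$ and $\ln l$. The gaps remain even if the uniform design is charged only for the $n$ edges of a spanning tree.

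The critical dimension has a counterpart in branched transport. The left side of (\ref{eq:holder}) is Gilbert's network cost \cite{gilbert} with exponent $1/3$. The critical exponent for that cost in $\mathbb R^D$ is $1-1/D$ \cite{xia}, which equals $1/3$ at $D=3/2$.

\subsection{Square lattices}

On a specific graph, a layered design can have a much smaller constant than Lemma~\ref{lem:Fup} guarantees. Take an $L\times L$ lattice with $L$ a power of two and the gateway at a corner. Let $\Phi^{3/2}$ be the least value of $\sum_ex_e^{-1/2}$ on a rectangular block, subject to noise at most $1$ from every node to its corner.

Place two copies of a block side by side, and join their corresponding corners by a path of $\ell$ edges. An edge that is used twice takes the smaller noise. Allotting noise $z$ to the blocks and $1-z$ to the path costs at most $2\Phi^{3/2}z^{-1/2}+\ell^{3/2}(1-z)^{-1/2}$. Minimizing over $z$ gives $\Phi'\le2^{2/3}\Phi+\ell$ for the doubled block. Two doublings of a square yield
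\begin{align}
 \Phi(2L)\le2^{4/3}\Phi(L)+(1+2^{2/3})L,\qquad\Phi(1)=0.\nonumber
\end{align}
It follows that $\Phi(L)\le5(L^{4/3}-L)$, that is,
\begin{align}
 \Phi(L)^{3/2}\le11.2\,L^2(1-L^{-1/3})^{3/2}.
\end{align}
The corresponding uniform value is $2L(L-1)\sqrt{2L-2}$.

For two such sub-networks, both designs use half of the margin on each side. At $F_{Th}=0.9$, Eq.~(\ref{eq:philow}) is then accurate to $2\%$. The optimal uniform design is therefore more expensive by factors of at least $1.6$, $2.9$ and $6.8$ for $L=8$, $64$ and $512$.

\subsection{Hardness of approaching the optimum}

We use the following result of Petrank \cite{petrank} on bounded three-dimensional matching. There are constants $c$ and $\epsilon>0$ such that, given triples on $3q$ elements with each element in at most $c$ triples, it is NP-hard to distinguish whether there are $q$ disjoint triples or at most $(1-\epsilon)q$.

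\begin{theorem}\label{thm:hard}
For $N=2$ and any fixed margin $b$, there is an $\epsilon'>0$ such that approximating $C_F^{\rm opt}$ within a factor $1+\epsilon'$ is NP-hard. This holds for sub-networks of radius two.
\end{theorem}
\begin{proof}
We may assume that every element lies in a triple, so the number $Q$ of triples satisfies $q\le Q\le cq$. Create one user for each triple and each element. Join every triple to the gateway and to its three elements. The network consists of two copies of this graph.

The probability constraints can always be met without changing $C_F$. Hence $C_F^{\rm opt}$ is the infimum of $C(R_1)+C(R_2)$ over $R_1+R_2=b$, where $C(R)$ is the least cost of bringing all users of one copy within noise $R$ of its gateway.

To compute $C(R)$ it suffices to consider trees. Re-attaching a triple directly to the gateway, with the noise of its old parent edge, keeps the cost and lengthens no route. So we may assume that every triple is a child of the gateway. A triple with no children costs $\kappa_0=\varphi(R)$, and one with $k\ge1$ children costs
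\begin{align}
 \kappa_k=\min_{0<x<R}\,[\varphi(x)+k\varphi(R-x)].\nonumber
\end{align}
By convexity the minimizer has $x\le R/2$. The bracket equals $(1-\frac k3)\varphi(x)+\frac k3[\varphi(x)+3\varphi(R-x)]$. For $k\in\{1,2\}$ this shows that
\begin{align}
 \kappa_k\ge(1-\tfrac k3)\kappa_0+\tfrac k3\kappa_3+\Delta(R),\nonumber
\end{align}
where $\Delta(R)=[\varphi(R/2)-\varphi(R)]/3>0$.

The numbers of children sum to $3q$. A tree in which $a$ triples have one or two children therefore costs at least $C_0(R)+a\Delta(R)$, where $C_0(R)=(Q-q)\kappa_0+q\kappa_3$. The function $C_0$ is convex, because $\kappa_3$ is a partial minimum of a jointly convex function of $(x,R)$.

If there are $q$ disjoint triples, then $C_F^{\rm opt}=2C_0(b/2)=O(q)$. If there are at most $(1-\epsilon)q$, then every tree has $a\ge3\epsilon q/2$. One of $R_1,R_2$ lies in $[b/2,b]$, so in this case
\begin{align}
 C_F^{\rm opt}\ge2C_0(b/2)+\tfrac32\epsilon q\min_{b/2\le R\le b}\Delta(R).\nonumber
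\end{align}
The two cases differ by a constant factor greater than one.
\end{proof}

\section{Discussion and conclusions}
\label{sec:discussion}

We have determined, up to constant factors, the purification and multiplexing resources needed to connect quantum sub-networks of any topology. The design that attains them is a hierarchy: a sparse set of very good edges carries entanglement over long distances, and cheaper edges connect users to it. Above dimension $3/2$, which includes square lattices, the cost per user does not grow with the size of the sub-network. The growth found under uniform provisioning is thus not intrinsic to swapping-based distribution.

The constants in Theorem~\ref{thm:main} are large. The proved ratios to the optimum are $1950$ for purification and $1+1705/\eta_{Th}$ for multiplexing, so the theorem fixes the scaling of the costs and not their precise values. Once routes are fixed, both costs can be minimized by convex programming. For either cost, one can do this on our trees and on shortest-path trees and keep the better result. This retains the guarantee for that cost and is never worse than the uniform optimum.

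Our results share the modelling assumptions of \cite{sms}. Swaps are ideal, thresholds apply to mean parameters, demands do not compete for edges, and all edges of a sub-network have the same cost function. Competition for edges would matter most on the highest levels of the tree. Including it, and finding the best approximation factor between the bounds of Theorems~\ref{thm:main} and~\ref{thm:hard}, remain open.

\end{document}
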